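# A short proof of the Adhikari–Ghosh–Lebowitz variance formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adhikari, Ghosh and Lebowitz expressed, up to constants, the variance of the mass of a stationary field on $\mathbb Z^d$ in a large ball in terms of its structure function. We give a short, self-contained proof under the same hypotheses, in every dimension and for all large radii. The only analytic tools are the theorems of Plancherel and Tonelli. We also give short proofs of the continuum version and of their entropy theorem.

## 1. Introduction

### The theorem

We use the setting of [1]. Let $(X_n)_{n\in\mathbb Z^d}$ be a real stationary field with mean zero and covariance $\mathbb E[X_mX_n]=K(m-n)$, where
$$K(0)=1,\qquad \sum_n|K(n)|<\infty .$$
Its structure function $S(\xi)=\sum_nK(n)e^{in\cdot\xi}$ is bounded and nonnegative on $\mathbb T=[-\pi,\pi]^d$. Let $B_L$ be the closed Euclidean ball of radius $L$ about the origin, and put
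$$V(L)=\operatorname{Var}\Big(\sum_{n\in B_L\cap\mathbb Z^d}X_n\Big).$$

We write $a\lesssim b$ for $a\le Cb$, and $a\asymp b$ for $a\lesssim b\lesssim a$. Constants may depend on $d$, on $K$ and on the number $c$ below.

For a function $A$, let $\bar A(r)$ be its mean over the sphere $|\xi|=r$. Following [1], call $S$ *regular at the origin* if $S\asymp A$ on some ball $B_\varepsilon$, for a function $A$ such that $r^{-2}\bar A(r)$ is monotone on $(0,\varepsilon]$.

The main theorem of [1] is the following.

**Theorem 1** ([1, Theorem 1]). *Let $d\ge1$ and let $S$ be regular at the origin. Fix any $c>0$. Then, for all sufficiently large $L$,*
$$V(L)\asymp F(L):=L^{2d}\int_{\xi\in\mathbb T,\ |\xi|\le c/L}S(\xi)\,d\xi+L^{d-1}\int_{\xi\in\mathbb T,\ |\xi|>c/L}\frac{S(\xi)}{|\xi|^{d+1}}\,d\xi .$$

### Previous work

The only earlier argument I know for this statement is that of [1, §4]. It writes the Fourier transform of the ball as a Bessel function and proves the upper and lower bounds separately. The lower bound uses the Bessel asymptotic expansion, a remainder estimate, and Riemann sums over the periods of a cosine. It treats radial and non-radial $A$ in turn.

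In the arXiv text, that argument also omits a step. The variance is expressed through the Fourier *sum* over the lattice points of the ball, and the Fourier *integral* over the ball is then substituted for it. The natural bound on the squared $L^2$ error is $O(L^{d-1})$. This is the order of the whole variance when, for example, $S$ vanishes near the origin, so the substitution needs justification.

Several related results are known.

- For $d=1$, Deligiannidis and Utev [8] characterise regularly varying variances of index in $(0,2)$.
- Antezana, Levi, Marzo and Ortega-Cerdà [2] obtain exact variance asymptotics for point processes in $\mathbb R^d$ with $S(\xi)\sim|\xi|^\alpha$, building on Beretti and Gennaioli [4].
- In $\mathbb R^d$, a lower bound of order $L^{d-1}$ holds on average over the radius (Beck [3]; Björklund and Byléhn [6]). For $d\ge2$ it holds at every large scale, and for general windows, for random measures with an atomic part and integrable correlations (Nazarov and Sodin [11]; Krishnapur and Yogeshwaran [9]).

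These results do not contain Theorem 1. In particular, on $\mathbb Z^d$ with $d\ge 2$, a surface lower bound must use the shape of the window, because cubes can have bounded variance [1, Theorem 2].

### What is new

The simplification is to work modulo $L^{d-1}$ and to compare *integrals* of kernels instead of their pointwise values. Up to that additive term, regularity makes the spherical mean of $S$ comparable to a positive mixture of the functions $|\xi|^2\mathbf 1_{|\xi|\le r}$. A single consequence of Plancherel's theorem then gives the upper and lower bounds together. No special functions, asymptotic expansions or Riemann sums are needed, and there is no separate non-radial case.

The additive term is removed by an elementary proof that $V(L)\gtrsim L^{d-1}$ for every field with summable covariance (Step 4). This also justifies the passage from sums to integrals. I have not seen that argument elsewhere.

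Steps 1 and 2 use known devices, which we prove in full. The translation argument in Step 1 is familiar from discrepancy theory (see [7, Lemma 14]), and the exact asymptotic form of its conclusion is in [4]. The level-set argument in Step 2 is the one behind Hardy's lemma on decreasing weights.

## 2. Proof of Theorem 1

Write $\hat g(\xi)=\int g(x)e^{ix\cdot\xi}\,dx$, with a sum in place of the integral for functions on $\mathbb Z^d$. Consider the two radial kernels
$$G=|\hat{\mathbf 1}_{B_1}|^2,\qquad W(\xi)=\begin{cases}1,&|\xi|\le c,\\ |\xi|^{-d-1},&|\xi|>c.\end{cases}$$
For $U\in\{G,W\}$ put
$$J_U(L)=L^{2d}\int_{\mathbb T}U(L\xi)S(\xi)\,d\xi,\qquad \Phi_U(T)=\int_{|\xi|\le T}|\xi|^2U(\xi)\,d\xi .$$
Thus $J_W=F$ and $J_G(L)=\int_{\mathbb T}|\hat{\mathbf 1}_{B_L}|^2S$. We prove that, for large $L$,
$$F\ \asymp\ J_W+L^{d-1}\ \overset{\text{Steps 1, 2}}{\asymp}\ J_G+L^{d-1}\ \overset{\text{Step 3}}{\asymp}\ V+L^{d-1}\ \overset{\text{Step 4}}{\asymp}\ V. \tag{1}$$

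The first comparison is immediate. Since $\int_{\mathbb T}S=(2\pi)^d$, the second integral in $F$ is eventually positive, and it is nondecreasing in $L$.

### Step 1. $\Phi_G(T)\asymp\Phi_W(T)$ for all $T>0$

Both kernels are bounded, and bounded away from zero near the origin. So both sides are $\asymp T^{d+2}$ on any bounded range of $T$. For large $T$, polar coordinates give $\Phi_W(T)\asymp T$. It remains to show that $\Phi_G(T)\asymp T$ for large $T$.

By Plancherel's theorem,
$$E(t):=\int_{\mathbb R^d}|1-e^{it\xi_1}|^2G(\xi)\,d\xi=(2\pi)^d\operatorname{vol}\big(B_1\triangle(B_1+te_1)\big)\asymp t\qquad(0<t\le1).$$
The last estimate holds because a chord of length $\ell$ parallel to $e_1$ contributes length $2\min(t,\ell)$ to the symmetric difference.

Let $T\ge1$. On $B_T$ we have $|1-e^{i\xi_1/T}|\ge|\xi_1|/(2T)$. Since $G$ is radial,
$$\Phi_G(T)=d\int_{B_T}\xi_1^2\,G\le4d\,T^2E(1/T)\lesssim T .$$
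Summing over dyadic shells gives
$$\int_{|\xi|>T}G\le\sum_{k\ge0}(2^kT)^{-2}\,\Phi_G(2^{k+1}T)\lesssim\frac1T. \tag{2}$$
Splitting $E(t)$ at $|\xi|=T$, we obtain constants $a,b>0$ such that
$$at\le E(t)\le t^2\Phi_G(T)+b/T\qquad(0<t\le1\le T).$$
For large $T$ take $t=2b/(aT)$. This gives $\Phi_G(T)\ge a^2T/(4b)$, as required.

### Step 2. $J_G+L^{d-1}\asymp J_W+L^{d-1}$ for $L\ge1$

Extend $S$ by zero outside $\mathbb T$, and let $\rho=\pi\sqrt d$, so that $\mathbb T\subset B_\rho$. There is a positive nonincreasing function $H$ with
$$\bar S(r)+r^2\asymp r^2H(r)\qquad(0<r\le\rho). \tag{3}$$
To see this, assume $\varepsilon<\pi$. The function $r^{-2}\bar S(r)$ is bounded on $[\varepsilon,\rho]$, and on $(0,\varepsilon]$ it is comparable to the monotone function $q(r)=r^{-2}\bar A(r)\ge0$. If $q$ is nonincreasing, take $H=1+q\mathbf 1_{(0,\varepsilon]}$. Otherwise $q$ is bounded, and we take $H=1$.

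Each level set $\{r:H(r)>s\}$ is an interval with endpoints $0$ and some $r_s\in[0,\rho]$. Since $U\in\{G,W\}$ is radial, (3) and Tonelli's theorem give
$$\begin{aligned}
J_U(L)+L^{d-2}\Phi_U(\rho L)&=L^{2d}\int_{B_\rho}U(L\xi)\big(\bar S(|\xi|)+|\xi|^2\big)\,d\xi\\
&\asymp L^{2d}\int_{B_\rho}U(L\xi)\,|\xi|^2H(|\xi|)\,d\xi\\
&=L^{d-2}\int_0^\infty\Phi_U(Lr_s)\,ds .
\end{aligned}$$
By Step 1, the last expression has the same order for $U=G$ as for $U=W$. Also by Step 1, $L^{d-2}\Phi_U(\rho L)\asymp L^{d-1}$ for both kernels. This proves the claim.

### Step 3. $V+L^{d-1}\asymp J_G+L^{d-1}$ for $L\ge1$

Let $\chi:\mathbb Z^d\to\{0,1\}$ be the indicator of $B_L\cap\mathbb Z^d$. Expanding the square shows that
$$V(L)=(2\pi)^{-d}\int_{\mathbb T}|\hat\chi|^2S. \tag{4}$$
Let $P$ be the union of the unit cubes centred at the points of $B_L\cap\mathbb Z^d$. Then
$$\hat{\mathbf 1}_P(\xi)=\hat\chi(\xi)\prod_{j=1}^d\frac{\sin(\xi_j/2)}{\xi_j/2}.$$
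On $\mathbb T$ the product lies between $(2/\pi)^d$ and $1$, so $V(L)\asymp\int_{\mathbb T}|\hat{\mathbf 1}_P|^2S$.

The set $P\triangle B_L$ lies within distance $\sqrt d$ of the sphere $\partial B_L$. By Plancherel's theorem,
$$\int_{\mathbb T}|\hat{\mathbf 1}_P-\hat{\mathbf 1}_{B_L}|^2S\le(2\pi)^d\|S\|_\infty\operatorname{vol}(P\triangle B_L)\lesssim L^{d-1}.$$
The triangle inequality in $L^2(\mathbb T,S\,d\xi)$ proves the claim.

### Step 4. $V(L)\gtrsim L^{d-1}$ for large $L$

This step does not use regularity. The idea is that, on a suitable cap of the sphere, the lattice rows parallel to $e_1$ leave the ball at points far from one another. Their contributions therefore cannot cancel.

Put $f(x)=\chi(x)-\chi(x+e_1)\in\{0,\pm1\}$. Since $|\hat f|\le2|\hat\chi|$, Plancherel's theorem and (4) give
$$\sum_x|(K*f)(x)|^2=(2\pi)^{-d}\int_{\mathbb T}S^2|\hat f|^2\le4\|S\|_\infty V(L).$$
Fix $R\ge1$ with $\sum_{|n|>R}|K(n)|\le\frac12$. Call $x\in\mathbb Z^d$ *isolated* if $f(x)=1$ and $f(x+n)=0$ whenever $0<|n|\le R$. Because $K(0)=1$, we have $(K*f)(x)\ge\frac12$ at every isolated point. It therefore suffices to find $\gtrsim L^{d-1}$ isolated points.

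If $f(y)\ne0$, then $L^2$ lies between $|y|^2$ and $|y+e_1|^2$, so $\big||y|^2-L^2\big|\le2|y_1|+1$. Applying this to $x$ and $x+n$ and subtracting, we get
$$f(x)f(x+n)\ne0,\quad |n|\le R\quad\Longrightarrow\quad|x\cdot n|\le2|x_1|+3R^2. \tag{5}$$

Let $N$ be the finite set of $n\in\mathbb Z^d\setminus\mathbb Ze_1$ with $|n|\le R$, and let $v=(1,M,\dots,M^{d-1})$. For each $n\in N$, the product $v\cdot n$ is a nonconstant polynomial in $M$. So we can fix $M$ such that $|v\cdot n|>2=2v_1$ for all $n\in N$. Put $\nu=v/|v|$. By continuity there is $\delta>0$ such that
$$|u-\nu|<\delta\quad\Longrightarrow\quad u_1>\delta\ \text{ and }\ |u\cdot n|>2u_1+\delta\ \text{ for all }n\in N. \tag{6}$$

Suppose $\delta L>3R^2$. Then every $x$ with $f(x)=1$ and $|x/L-\nu|<\delta$ is isolated. For $n\in N$, (5) and (6) force $f(x+n)=0$. For shifts along $e_1$, note that $x_1>R$ and that each row contains at most one point $y$ with $y_1\ge0$ and $f(y)\ne0$.

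It remains to count these points. For $m\in\mathbb Z^{d-1}$ with $|m|\le L$, the point
$$x=\Big(\big\lfloor\sqrt{L^2-|m|^2}\big\rfloor,\ m\Big)$$
has $f(x)=1$. Since $\nu_1>0$, for large $L$ it satisfies $|x/L-\nu|<\delta$ whenever $m/L$ lies in a small fixed ball about $(\nu_2,\dots,\nu_d)$. There are $\gtrsim L^{d-1}$ such $m$. (When $d=1$, the set $N$ is empty and the point is $x=\lfloor L\rfloor$.)

This proves the last comparison in (1), and with it Theorem 1. ∎

## 3. Two complements

Neither result in this section is needed for Theorem 1.

### The continuum version

It is remarked in [1] that Theorem 1 also holds on $\mathbb R^d$. The counterpart of our assumptions is that the covariance is a nonzero signed measure $K$ of finite total variation. Then $S=\hat K\ge0$, and the variance in the ball is $V(L)=(2\pi)^{-d}\int_{\mathbb R^d}|\hat{\mathbf 1}_{B_L}|^2S$.

**Proposition 2.** *In this setting, if $S$ is regular at the origin, then $V(L)\asymp F(L)$ for large $L$, with $\mathbb R^d$ replacing $\mathbb T$ in the definition of $F$.*

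*Proof.* Frequencies outside $\mathbb T$ contribute $O(L^{d-1})$ to $F$, and by (2) also to $V$. Step 2 therefore gives $V+L^{d-1}\asymp F+L^{d-1}\asymp F$. It remains to show $V\gtrsim L^{d-1}$.

By Plancherel's theorem,
$$\|S\|_\infty V(L)\ge\int_{\mathbb R^d}|K(x+B_L^\circ)|^2\,dx,$$
where $B_L^\circ$ is the open ball. Write $x=(L+t)\omega$ with $|\omega|=1$. As $L\to\infty$, the balls $x+B_L^\circ$ increase to the half-space $\{y:y\cdot\omega>t\}$. Fatou's lemma in polar coordinates gives
$$\liminf_{L\to\infty}\frac{\|S\|_\infty V(L)}{L^{d-1}}\ge\int_{|\omega|=1}\int_{\mathbb R}\big|K\{y:y\cdot\omega>t\}\big|^2\,dt\,d\omega .$$
If the right side were zero, then for almost every $\omega$ the image of $K$ under $y\mapsto y\cdot\omega$ would vanish. So would its Fourier transform $r\mapsto S(r\omega)$. This would force $S=0$, contrary to $K\ne0$. ∎

### Entropy

Theorem 7 and Remark 2 of [1] state that the differential entropy per site tends to $-\infty$ if $S$ vanishes near the origin, or more generally if $\log S$ is not integrable. The proof there invokes a multidimensional Szegő theorem, under a Sobolev condition on $S$ and a curvature condition on the domain.

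Only the classical upper bound in Szegő's theorem is needed. It follows from Jensen's inequality, used as in the Berezin–Lieb inequality [5, 10], and requires neither condition.

**Proposition 3.** *Let $X$ be a field as in Section 1, with joint densities on finite sets; regularity of $S$ is not assumed. Let $\Lambda\subset\mathbb R^d$ be bounded, with nonempty interior and boundary of measure zero. Put $\Lambda_L=L\Lambda\cap\mathbb Z^d$, and let $\mu$ be normalised Lebesgue measure on $\mathbb T$. Then the differential entropy $h$ satisfies*
$$\limsup_{L\to\infty}\frac{h(X|_{\Lambda_L})}{|\Lambda_L|}\le\frac12\int_{\mathbb T}\log(2\pi eS)\,d\mu .$$
*In particular, the entropy per site tends to $-\infty$ whenever $\log S\notin L^1(\mathbb T)$.*

*Proof.* Let $n=|\Lambda_L|$. Let $p$ be the density of $X|_{\Lambda_L}$ and $\Sigma$ its covariance matrix, which is positive definite because a density exists. Let $g$ be the centred Gaussian density with covariance $\Sigma$. Since $\log u\le u-1$, we have $\int p\log(g/p)\le0$, and hence
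$$h(X|_{\Lambda_L})\le-\int p\log g=\tfrac12\log\det(2\pi e\Sigma).$$

The unit vectors $w_\xi=n^{-1/2}(e^{-ix\cdot\xi})_{x\in\Lambda_L}$ satisfy $\int w_\xi^*Qw_\xi\,d\mu=n^{-1}\operatorname{tr}Q$ for every $n\times n$ matrix $Q$. Jensen's inequality in an eigenbasis of $\Sigma$ gives
$$\frac1n\log\det\Sigma=\int w_\xi^*(\log\Sigma)w_\xi\,d\mu\le\int\log(w_\xi^*\Sigma w_\xi)\,d\mu ,$$
where
$$w_\xi^*\Sigma w_\xi=\sum_k\frac{|\Lambda_L\cap(\Lambda_L+k)|}{n}\,K(k)e^{ik\cdot\xi}.$$
For fixed $k$ the fraction tends to $1$. Indeed $n\asymp L^d$, and only $o(L^d)$ lattice points lie within distance $|k|$ of $L\,\partial\Lambda$, because $\partial\Lambda$ is compact and null.

Since $K\in\ell^1$, it follows that $w_\xi^*\Sigma w_\xi\to S(\xi)$ uniformly. Thus, for every $\eta>0$,
$$\limsup_{L\to\infty}\frac1n\log\det\Sigma\le\int\log(S+\eta)\,d\mu .$$
Let $\eta\downarrow0$. Monotone convergence applies because $S$ is bounded, and gives the result. ∎
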